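# A short proof that replica placement in untangled multitrees is fixed-parameter tractable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mills, Chandrasekaran and Mittal showed that a lexicographically optimal placement of $\rho$ replicas in an untangled multitree with $n$ vertices and $k$ roots can be found in time $O(n^2\rho^{2k+3})$. We prove this with one lemma and one recurrence. The algorithm sorts the vertices by the number of connectors below them and inserts them one at a time. The same lemma makes the running time linear in $n$. We also give a one-paragraph proof of their NP-hardness theorem for three roots, without the Four Color Theorem.

## 1. Problem and results

Let $M=(V,E)$ be a directed acyclic graph with $n$ vertices and $m$ edges. Its *roots* $r_1,\dots,r_k$ are the vertices with no parent. Its *leaves* are the vertices with no child, and they form the set $L$. Write $D(v)$ for the set of descendants of $v$. Every vertex counts as its own descendant and ancestor. Two vertices are *incomparable* if neither is a descendant of the other.

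The following definitions are those of [1].

- $M$ is a *multitree* if every $D(v)$ induces a tree directed away from $v$.
- A *connector* is a vertex with at least two parents. The *shadow* $\mathrm{Sh}(v)$ is the set of connectors in $D(v)$.
- A multitree is *untangled* if, whenever $p,q$ are incomparable, $u$ is a child of $p$ and $v$ is a child of $q$, the sets $\mathrm{Sh}(u)$ and $\mathrm{Sh}(v)$ are disjoint or nested.

Fix an integer $1\le\rho\le |L|$. For $P\subseteq L$ with $|P|\le\rho$, the *failure number* of $v$ is $f(v,P)=|P\cap D(v)|$. Let $\mathbf e(j)$ be the unit vector with coordinates $0,\dots,\rho$ whose $1$ is in coordinate $\rho-j$. The *failure aggregate* of $P$ is
$$\mathbf f(P)=\sum_{v\in V}\mathbf e(f(v,P)).$$
Vectors are always compared lexicographically. A *placement* is a set of exactly $\rho$ leaves. It is *optimal* if it minimizes $\mathbf f$ among all placements.

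### Previous results

Mills, Chandrasekaran and Mittal solved the problem on trees in time $O(n+\rho\log\rho)$ [2]. Their main theorem in [1] solves it on untangled multitrees in time $O(n^2\rho^{2k+3})$. They also state the finer bound $O(n\rho^{2k+3}+\alpha(kn)\,ckn)$, where $c$ is the number of connectors and $\alpha$ is the inverse Ackermann function. For general multitrees with three roots, they prove NP-hardness using the Four Color Theorem. I know of no other proofs of the two results of [1].

### What is new

We give shorter proofs of both results. The first comes with a slightly better bound.

**Theorem 1.** *An optimal placement in an untangled multitree with $k$ roots can be found in time $O(m+n\rho^{2k+3})$.*

**Theorem 2** ([1]). *Given a multitree with three roots, an integer $\rho$ and a vector $\mathbf w$, it is NP-hard to decide whether some placement $P$ has $\mathbf f(P)\le\mathbf w$.*

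Time is measured on a unit-cost RAM whose words can hold a table address. The implied constant does not depend on $k$.

A vertex has at most one parent in each tree $D(r_i)$, so it has at most $k$ parents. Hence $m\le kn$ and $m\le n+ck$, and Theorem 1 implies both time bounds of [1].

The proof in [1] builds a decomposition tree of "admissible subproblems" by a four-case analysis, using a hypergraph lemma and induction on the number of roots. It then needs four recurrences, corrections for roots shared between subproblems, and a map between different sets of local roots. It calls the tree algorithm and a hypergraph connectivity algorithm as subroutines. Here the lemma of Section 2 and recurrence (2) replace all of this. The proof of Theorem 1 uses no outside result.

**Credit.** Indexing tables by the number of replicas below each root comes from [1], and a vertex of largest shadow also appears in their case analysis. They use the changing local roots of each subproblem. Our lemma shows that the $k$ original roots suffice throughout.

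Growing connected components along a topological order is a standard technique; compare the tree extensions of [3, 4]. The bookkeeping in Section 4 is that of bucket elimination [5]. Section 5 adapts the classical encoding of three-dimensional matching by three partitions.

## 2. The lemma

Every vertex of a multitree has a tree below it. This gives the following fact.

> $(*)$ Two incomparable vertices cannot have both a common ancestor and a common descendant.

Call $S\subseteq V$ *closed* if it contains all descendants of its members. Call it *connected* if it induces a connected graph when directions are ignored. A *source* of $S$ is a vertex of $S$ with no parent in $S$. Distinct sources of a closed set are incomparable.

Define the *rank* of a non-root $v$ to be $|\mathrm{Sh}(v)|$, which is less than $n$. Give every root rank $n$.

**Lemma.** *Let $S$ be a connected closed set in an untangled multitree, and let $v$ be a source of $S$ of largest rank. If $r$ is a root with $v\in D(r)$, then*
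$$D(r)\cap S=D(v).$$

*Proof.* Clearly $D(v)\subseteq D(r)\cap S$. If $v$ is a root, then $r=v$ and we are done. Otherwise, by the choice of $v$, no source of $S$ is a root.

Call two distinct sources $u,u'$ *linked* if they have a common descendant. Linked sources have intersecting shadows. Indeed, on a path from $u$ to a common descendant, the first vertex in $D(u')$ is neither $u$ nor $u'$. It therefore has one parent outside $D(u')$ and another inside, so it is a connector.

Every vertex and edge of $S$ lies in the tree below some source. Since $S$ is connected, every source is joined to $v$ by a chain of linked sources. We show by induction along such a chain that every source $u\neq v$ satisfies
$$\mathrm{Sh}(u)\subseteq \mathrm{Sh}(v)\qquad\text{and}\qquad u\notin D(r). \tag{1}$$

The source preceding $u$ in the chain has its shadow inside $\mathrm{Sh}(v)$, so $\mathrm{Sh}(u)$ meets $\mathrm{Sh}(v)$. By $(*)$, $u$ and $v$ have no common ancestor. In particular $u\notin D(r)$, and any parent of $u$ is incomparable with any parent of $v$. As $M$ is untangled, the two shadows are nested. The choice of $v$ then gives $\mathrm{Sh}(u)\subseteq\mathrm{Sh}(v)$, proving (1).

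Now let $x\in S\setminus D(v)$, and take a path to $x$ from a source $u$. This path avoids $D(v)$. So $u\ne v$, and by (1) every vertex after $u$ on the path has exactly one parent. Hence every path from a root to $x$ passes through $u$. Since $u\notin D(r)$, we get $x\notin D(r)$. ∎

The proof is unchanged if shadows are taken to contain only proper descendants, so it covers that reading of the definition too.

## 3. The algorithm

### Tables

The *signature* of $P\subseteq L$ is
$$\sigma(P)=\bigl(|P|,\ f(r_1,P),\ \dots,\ f(r_k,P)\bigr).$$
For a closed set $S$ and an integer vector $s=(s_0,\dots,s_k)$ with $0\le s_i\le s_0\le\rho$, define
$$T_S(s)=\min\Bigl\{\sum_{u\in S}\mathbf e(f(u,P))\ :\ P\subseteq L\cap S,\ \sigma(P)=s\Bigr\},$$
where $\min\emptyset=\infty$. With each finite entry we store a set $P$ attaining it. The least entry of $T_V$ with $s_0=\rho$ gives an optimal placement.

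Let $A$ and $B$ be disjoint closed sets. Leaves chosen in one do not affect failure numbers in the other, so both signatures and costs add. Addition preserves the lexicographic order. Therefore $T_{A\cup B}=T_A*T_B$, where
$$(T_A*T_B)(s)=\min_{s'+s''=s}\bigl(T_A(s')+T_B(s'')\bigr).$$

### Inserting the vertices

A parent has rank at least that of its child. We can therefore order $V$ by nondecreasing rank, with children before parents. Insert the vertices in this order, keeping the table of each connected component of the inserted set. These components are closed.

Let $C_v$ be the component containing $v$ just after $v$ is inserted.

If $v$ is a leaf, then $C_v=\{v\}$. Its table has two finite entries: $\mathbf e(0)$ at $\sigma(\emptyset)$ and $\mathbf e(1)$ at $\sigma(\{v\})$.

Otherwise $C_v$ is the disjoint union of $\{v\}$ and the previous components $A_1,\dots,A_t$ that contain children of $v$. Choose any root $r_i$ above $v$. Then
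$$\boxed{\,T_{C_v}(s)=(T_{A_1}*\cdots*T_{A_t})(s)+\mathbf e(s_i).\,} \tag{2}$$
Indeed, $v$ is a source of $C_v$ of largest rank. By the lemma, $f(v,P)=f(r_i,P)$ for every $P\subseteq L\cap C_v$. So $v$ contributes exactly $\mathbf e(s_i)$ whenever $\sigma(P)=s$, and the convolution accounts for all other vertices of $C_v$.

After the last insertion, convolve the tables of the remaining components to obtain $T_V$. This proves that the algorithm is correct.

## 4. Running time

If $\rho=1$, an optimal placement is a leaf with the fewest ancestors. Distinct parents of a vertex have no common ancestor, so the ancestor counts satisfy $a(v)=1+\sum_{p\to v}a(p)$. They can be computed in time $O(n+m)$.

From now on let $\rho\ge2$. Then $k\le\rho^{2k}$, so any $O(kn)$ term is within the claimed bound.

**Preparation.** Since $D(v)$ is a tree, $|\mathrm{Sh}(v)|$ is the sum of the shadow sizes of the children of $v$, plus one if $v$ is a connector. A stable bucket sort by rank of a reverse topological order gives the insertion order. Traversing each tree $D(r_i)$ finds the roots above every vertex. All this takes time $O(kn)$.

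**Table operations.** Address a table by reading $s$ as an integer in base $\rho+1$. A table has $(\rho+1)^{k+1}\le\rho^{2k+2}$ cells of $O(\rho)$ words each. Creating it, scanning it, or adding the terms $\mathbf e(s_i)$ takes time $O(\rho^{2k+3})$.

To convolve two tables, group their finite entries by $s_0$ and try all pairs of entries whose sizes $a,b$ satisfy $a+b\le\rho$. There are $O(\rho^2)$ choices of $(a,b)$. Each gives at most
$$\bigl((a+1)(b+1)\bigr)^k\le(1+\rho/2)^{2k}\le\rho^{2k}$$
pairs. For each pair we add the two addresses (no carries occur), add and compare cost vectors, and join the stored sets. This takes time $O(\rho)$, so a convolution takes time $O(\rho^{2k+3})$.

Each leaf creates one table, and each convolution replaces two tables by one. There are thus $|L|-1$ convolutions, and all table operations together take time $O(n\rho^{2k+3})$.

**Finding the components.** Keep a component label on each vertex, and update the labels in time $O(n)$ per insertion. The total time is then $O(n^2+n\rho^{2k+3})$, which already proves the bound $O(n^2\rho^{2k+3})$ of [1].

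**Removing the $n^2$ term.** For a current component $C$, let $N(C)$ be the set of vertices outside $C$ that have a child in $C$. None of them has been inserted yet. We claim that $|N(C)|\le k$.

Otherwise two vertices $u,w\in N(C)$ lie below the same root $r$, say with $u$ before $w$ in the order. Let $x\in C$ be a child of $w$. Since $C\subseteq C_u$, the lemma gives $x\in D(r)\cap C_u=D(u)$. Now $x\ne u$, and $w$ is the only parent of $x$ in the tree $D(r)$. Hence $w\in D(u)$, which is impossible because $w$ comes after $u$.

Instead of using labels, file each component $C$, with its table and the list $N(C)$, under the earliest vertex of $N(C)$. Set it aside if $N(C)$ is empty. The component does not change until that earliest vertex is inserted. So when we reach $v$, the components filed under it are exactly $A_1,\dots,A_t$, with $t=0$ for a leaf. Moreover,
$$N(C_v)=\bigl(\{\text{parents of }v\}\cup N(A_1)\cup\dots\cup N(A_t)\bigr)\setminus\{v\}.$$
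This list is computed with a marking array in time $O(k(t+1))$. Each of the $n$ components is absorbed at most once, so the total is $O(kn)$. This proves Theorem 1. ∎

## 5. Hardness with three roots

In three-dimensional matching we are given disjoint sets $X_1,X_2,X_3$ of size $q$ and a set of triples $\mathcal T\subseteq X_1\times X_2\times X_3$. The question is whether $\mathcal T$ contains $q$ pairwise disjoint triples. This problem is NP-complete [6]. We may assume that $|\mathcal T|>q\ge3$ and that every element lies in a triple, since all other instances are easy to decide.

*Proof of Theorem 2.* Take as vertices the elements, the triples, and three roots $r_1,r_2,r_3$. Add an edge from $r_i$ to each element of $X_i$, and from each element to each triple containing it. Every triple has exactly one parent in each $X_i$, so this is a multitree with three roots, and its leaves are the triples. Let $n$ be its number of vertices, and put $\rho=q$ and $\mathbf w=(3,0,\dots,0,n,n)\in\mathbb N^{q+1}$. In every placement the three roots have failure number $q$, and each leaf has failure number at most $1$. Hence $\mathbf f(P)\le\mathbf w$ if and only if no element has failure number $2$ or more. This says exactly that the $q$ triples in $P$ are pairwise disjoint. ∎
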